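# A short proof that the Game of Life is universal as a block map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo and Törmä proved that one step of Conway's Game of Life is semiweakly universal: up to rescaling, it simulates every block map defined on a two-dimensional shift of finite type. Their proof rests on six gadgets found by computer search and verified by SAT solvers. We give a proof in which each logical gadget is a set of at most four dead cells in one row of a live background, and its behavior is read off from one linear formula. The only fact about Life that we import is an earlier, computer-verified result that a certain $3\times 6$-periodic configuration is its own unique preimage. Every other step is proved by hand.

## 1. Introduction

For a configuration $x\in\{0,1\}^{\mathbb Z^2}$ and a cell $v$, let $S_x(v)$ be the number of live cells (1s) of $x$ in the $3\times3$ square centered at $v$. Conway's Game of Life [3] is the map $g$ given by

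$$g(x)_v=1\iff S_x(v)=3,\ \text{ or }\ S_x(v)=4\text{ and }x_v=1. \tag{1}$$

Salo and Törmä have studied the preimages of $g$ in a series of papers. In [6] they showed that the existence of a preimage of a finite-support configuration is in NP. In [7] they found periodic configurations with only one preimage. In [8, Theorem 4] they proved that $g$ is *semiweakly universal*. Roughly, this says that any tiling problem can be posed as the problem of finding a $g$-preimage, with local translations between solutions in both directions.

The proof in [8], which is the only one we know of, draws circuits with thin live wires on a dead background. It uses a charger, a splitter, an inverter, a crossing, a logical gate and an enforcer. Each is an irregular pattern covering hundreds of cells, whose behavior is known only from a SAT solver. They are assembled into $450\times450$ blocks in which the phases of the wires are matched.

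In this paper we prove the same theorem (Theorem 1) on a *live* background. We call the dead cells of an image its *holes*. Horizontal stripes of period three are a preimage of the all-live configuration, and they remain one if any set of columns is raised by one cell. A preimage can therefore carry a whole binary word upward, and a few holes in a row act on this word as an instruction. Here is our largest logical gadget, with two of its preimages (`#` is live).

```
....#..#..#...      ....#.#...#...          ##############
####.##.##.###      ####.#.###.###    g     ##############
..............  or  ..............   --->   ##.##.##.##.##
...#...#.#....      ...#...#.#....          ##############
###.###.#.####      ###.###.#.####          ##############
```

Five such instructions suffice to program any finite relation (Sections 3–5). There are no turns, crossing gadgets or phase adjustments.

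We must also force *every* preimage to have this striped form, a task called *charging* in [8]. For this we use one fact from [7], stated in Section 2. It was verified there with a SAT solver, so our proof is not entirely independent of computers. The fact concerns a single periodic configuration with a single preimage, and involves no signals or gates. In Section 6 we derive from it, by hand, six columns of stripes, and then spread them across the plane. We use no lemma or gadget of [8].

Several ideas come from earlier work. The stripes are the wire signals of [8], where it is observed that the word $1111$ propagates along a live band. Checking Wang tiles by circuits also follows [8]. The row-by-row induction in Lemma 5 is a variant of the argument in [7, Section 3.1] that finite perturbations of that periodic configuration must spread. Another self-enforcing pattern of [7] is imported in [2], for a different problem. We exchange two bits by the classical planar crossover [4, 5].

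## 2. Definitions

Intervals are intervals of integers. The cell $(i,j)$ lies in column $i$ and row $j$, and rows are numbered upward. The *interior* $I^\circ$ of an interval $I$ is $I$ without its endpoints.

A *shift of finite type* (SFT) is the set of all configurations in $A^{\mathbb Z^2}$, for a finite alphabet $A$, that avoid a given finite list of finite patterns. A *block map* is a map between such shift-invariant sets that computes each output symbol from nearby input symbols by one fixed local rule. The tilings by a set of *Wang tiles*, unit squares whose edge colors must match, form an SFT.

A *substitution* $\tau:D\to\{0,1\}^{m\times n}$ acts on $D^{\mathbb Z^2}$ by replacing each symbol with its rectangle, called a *macrotile*. A closed set $X$ of binary configurations that is invariant under $m\mathbb Z\times n\mathbb Z$ can be regarded as a subshift whose symbols are $m\times n$ blocks. We write $(X,m\mathbb Z\times n\mathbb Z)$ for this subshift.

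Let $\kappa$ be the configuration whose rows $j\equiv0,1,2,3,4,5\pmod 6$ repeat, respectively, the words

$$100,\quad110,\quad100,\quad010,\quad011,\quad010,$$

with the first letter in the columns $3\mathbb Z$. Up to a symmetry of the grid, this is the configuration called *köynnös* in [7]. We have $S_\kappa\equiv4$, so $g(\kappa)=\kappa$.

**Fact** (Salo and Törmä [7, Section 3.1]). *The only $g$-preimage of $\kappa$ is $\kappa$.*

## 3. Stripes

*Level $k$* consists of the rows $3k$, $3k+1$ and $3k+2$. Row $3k$ is its *control row*. Let $I$ be a finite interval or $\mathbb Z$. Level $k$ of $x$ *spells* the word $z\in\{0,1\}^I$ on $I$ if

$$x_{(i,3k)}=0,\qquad x_{(i,3k+1)}=1-z_i,\qquad x_{(i,3k+2)}=z_i\qquad\text{for all } i\in I.$$

The *blank* configuration is the one whose levels all spell the zero word on $\mathbb Z$.

Suppose that levels $k-1$ and $k$ spell $z$ and $z'$ on $I$, and put $d=z'-z$. For $i\in I^\circ$ we have $S_x(i,3k\pm1)=3$ and $S_x(i,3k)=3-(d_{i-1}+d_i+d_{i+1})$. So the cells $(i,3k\pm1)$ are not holes of $g(x)$, and

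$$(i,3k)\text{ is a hole}\iff d_{i-1}+d_i+d_{i+1}\ne0. \tag{2}$$

The next two lemmas show that the property of spelling a word passes from one level to the next. In both we assume that $g(x)$ has no holes in $I^\circ\times\{3k-1,3k+1,3k+2\}$.

**Lemma 1.** *If row $3k$ of $x$ vanishes on $I$, and row $3k+1$ contains $1111$ within $I$, then level $k$ spells a word on $I$.*

*Proof.* Put $t_i=x_{(i,3k+1)}+x_{(i,3k+2)}$. We must show that $t_i=1$ on $I$. For $i\in I^\circ$ let
$$T_i=t_{i-1}+t_i+t_{i+1}=S_x(i,3k+1)\le S_x(i,3k+2).$$
Neither of these two cells is a hole. By (1), either $T_i=3$, or $T_i=4$ and $t_i=2$.

Let the word $1111$ occupy $[p,p+3]$, so that $t\ge1$ there. If $t_{p+1}=2$, then $T_{p+2}\ge4$, hence $t_{p+2}=2$ and $T_{p+2}\ge5$, which is impossible. Thus $t_{p+1}=1$, and by symmetry $t_{p+2}=1$. Finally, $t_i=1$ implies $T_i=3$ for $i\in I^\circ$, so these two adjacent 1s propagate to both ends of $I$. ∎

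Suppose that level $k-1$ spells $z$ on $I$. An *anchor* is an interval $[p,p+3]\subset I$ on which $z$ vanishes, such that $(p+1,3k)$ and $(p+2,3k)$ are not holes.

**Lemma 2.** *Suppose that level $k-1$ spells $z$ on $I$, that $z$ does not contain $111$, and that there is an anchor. If $I=[a,b]$ is finite, suppose also that $z_{a+1}=z_{b-1}=0$. Then level $k$ spells a word $z'$ on $I$. Moreover, $z'=z$ on every subinterval that contains an anchor and has no holes of row $3k$ in its interior.*

*Proof.* Every column of $I$ is within distance 1 of some $i\in I^\circ$ with $z_i=0$. For such $i$, the cell $(i,3k-1)$ is dead in $x$ and is not a hole, so $S_x(i,3k-1)=3$. Level $k-1$ already contributes 3 to this sum. Hence row $3k$ vanishes on $I$.

At an anchor we have $S_x(p+1,3k)=S_x(p+2,3k)=3$, and only row $3k+1$ contributes. So that row reads $1111$ on the anchor. Lemma 1 now gives the word $z'$, and $d=z'-z$ vanishes on each anchor. By (2), the equality $d=0$ propagates from an anchor in each direction until it reaches a hole. ∎

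## 4. The basic gadgets

An *instruction* is a finite set $H\subset\mathbb Z$. To *execute* $H$ on a binary word $z$ is to replace $z$ by any binary word $z'$ such that $d=z'-z$ has finite support and

$$H=\{i : d_{i-1}+d_i+d_{i+1}\neq0\}.$$

There may be several results or none. The support of $d$ lies strictly between $\min H$ and $\max H$, and the empty instruction changes nothing. A *program* is a finite sequence of instructions, and a *run* is a sequence of words obtained by executing them in turn.

By (2), if we spell the words of a run on consecutive levels, then the holes of the image are exactly the instructions, written on consecutive control rows. The converse also holds.

**Lemma 3.** *In the situation of Lemma 2, suppose that the holes of row $3k$ between the middles of two anchors form the set $H$. Then, between these anchors, $z'$ is obtained from $z$ by executing $H$.*

*Proof.* The difference $d$ vanishes on both anchors. Replace it by zero beyond them and apply (2). ∎

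### 4.1. Flipping and swapping

The instruction $\operatorname{flip}(i)=\{i-1,i,i+1\}$ says that $d$ has support $\{i\}$. It changes $z_i$ and nothing else.

The instruction $\operatorname{swap}(i)=\{i-1,i+2\}$ says that $d$ has support $\{i,i+1\}$ and $d_i+d_{i+1}=0$. It requires $z_i\ne z_{i+1}$ and exchanges these two letters.

### 4.2. Operations on bits

*Site $r$* consists of the columns $3r+1$ and $3r+2$. It is *vacant* if the word reads $00$ there. It *holds the bit* 0 if the word reads $10$, and the bit 1 if it reads $01$. A *memory state* is a word that vanishes on $3\mathbb Z$ and in which each site is vacant or holds a bit. Memory states do not contain $111$.

Let us execute an instruction $H\subset3\mathbb Z$ on a memory state. The triple sums of $d$ at $3r+1$ and $3r+2$ vanish, so $d_{3r}=d_{3r+3}$. As $d$ has finite support, we get $d_{3r}=0$ and $d_{3r+1}=-d_{3r+2}$ for all $r$. Thus the only effect is to negate some bits. Let $\delta_r=d_{3r+2}$ be the change in the bit at site $r$. The triple sum at $3r$ is $\delta_{r-1}-\delta_r$, so the remaining condition is

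$$3r\in H\iff\delta_{r-1}\ne\delta_r .$$

If the sites $0,1,2$ hold the bits $a,b,c$, this gives the following table.

| $H$ | condition (all other $\delta_r$ are 0) | effect |
|---|---|---|
| $\{0,3\}$ | $\delta_0\ne0$ | negates $a$ |
| $\{0,6\}$ | $\delta_0=\delta_1\ne0$ | requires $a=b$ and negates both |
| $\{0,3,6,9\}$ | $\delta_0,\delta_2\notin\{0,\delta_1\}$ | negates $a$ and $c$; may also negate $b$ if $a=c\ne b$ |

Using the first line to undo the compulsory negations in the other two, we obtain three operations, available at any position:

- *Negation* of a bit.
- The *equality test*, which requires two adjacent bits to be equal.
- The *vote*, which may, but need not, negate the middle one of three adjacent bits if it differs from both others.

A fourth operation is the *zero test* at site $r$, which consists of $\operatorname{swap}(3r)$ executed twice. Since $z_{3r}=0$, it requires $z_{3r+1}=1$, meaning that the site holds 0, and it restores the state. The intermediate word reads $100$ on $[3r,3r+2]$. It does not contain $111$, because site $r-1$ does not read $11$.

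## 5. Composite gadgets and programs

A *window* is a finite interval of sites. Its *inner* sites are all but the first and the last.

**Lemma 4.** *Let $R\subset\{0,1\}^N\times\{0,1\}^N$. For every long enough window and any $N$ of its inner sites, called registers, there is a program with the following properties. Start from a memory state in which the registers hold $u$ and the other sites of the window are vacant.*

1. *The runs end in exactly those states obtained by replacing $u$ with some $v$ such that $(u,v)\in R$.*
2. *No run of an initial part of the program produces $111$.*
3. *All instructions lie within two columns of the window.*

*Proof.* We first turn each vacant site $r$ of the window into the bit 0 by $\operatorname{flip}(3r+1)$. These sites will hold 0 again at the end, and we then repeat the flips. In between we use only the four operations of Section 4.2, inside the window. This gives properties 2 and 3.

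*Moving bits.* Consider adjacent bits $a,b,c$. By negating some of the outer bits before and after a vote, we get an operation that may negate $b$ precisely when $(a\oplus b,b\oplus c)$ has a prescribed value. Performing all four such operations in turn makes $b$ arbitrary and preserves $a$ and $c$. So we can *guess* the bit at any inner site. A guess followed by a zero test *clears* the site. A guess followed by an equality test *copies* a neighboring bit into it.

Regard the data as a list of bits, stored in order in some of the inner sites, with 0 in all unused sites. By copying and clearing, we can slide the entries to any inner positions in the same order. So, as long as there is room, we can insert an arbitrary entry, and we can delete, duplicate, negate or zero-test an entry.

*Conjunction.* Given consecutive entries $a,b$, slide the list so that four adjacent inner sites hold $(0,0,a,b)$, the first two being unused. A vote on the last three gives $(0,0,a',b)$, where $a'$ is either $a$ or $a\wedge b$. By copying, clearing and negating, turn this into $(a',0,a',\neg b)$. Vote on the last three sites again, and zero-test the third site. This can succeed if and only if $a'=0$ or $b=1$, which leaves exactly the choice $a'=a\wedge b$. After clearing the fourth site, we have replaced $a,b$ by $a\wedge b$.

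*Exchange.* With $c=\neg(a\wedge b)$ and $e=a\oplus b$, we can now perform
$$(a,b)\to(a,a,b,b)\to(a,c,c,b)\to(a\wedge c,\;c\wedge b)\to(e),$$
where the last step is a disjunction. Using this three times, we can perform
$$(a,b)\to(a,a,b,b)\to(a,e,e,b)\to(b,a).$$

We can therefore permute the list and evaluate any Boolean circuit on copies of its entries. The program guesses $v$, evaluates a circuit that outputs 0 exactly on $R$, and zero-tests the output. It then deletes everything except $v$ and slides $v$ into the registers. The room needed depends only on the circuit. ∎

## 6. Charging

### 6.1. A source of stripes

**Lemma 5.** *There are a finite rectangle $B$ whose rows form whole levels, an interval $I$ of six of its columns, and a configuration $s$, with the following properties.*

1. *The configuration $s$ is blank at all cells within distance 3 of the complement of $B$.*
2. *If $g(x)$ agrees with $g(s)$ on $B$, then in $x$ the top level of $B$ spells the zero word on $I$.*

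*Proof.* Let $x^*$ be blank on the half-strip $U=[0,7]\times[1,\infty)$ and equal to $\kappa$ elsewhere. Put $y=g(x^*)$ and $I=[2,7]$. We claim that in every preimage $x$ of $y$, level 1 spells the zero word on $I$.

By the Fact, compactness and the periodicity of $\kappa$, there is a radius $\rho$ such that $x_v=\kappa_v$ whenever $g(x)$ agrees with $\kappa$ within distance $\rho$ of $v$. Hence $x$ differs from $\kappa$ only within bounded distance of $U$. In particular, it agrees with $\kappa$ in all low enough rows, and in all but finitely many cells of each row.

*Rows $j\le0$.* We show by induction that row $j$ of $x$ agrees with $\kappa$. Assume this for all lower rows. Write $c_i=x_{(i,j)}$ and $C_i=c_{i-1}+c_i+c_{i+1}$. Row $j-1$ of $y$ agrees with $\kappa$, so it is 3-periodic and not constant.

Suppose first that $j\not\equiv1\pmod3$. Then $S_x(i,j-1)=3+C_i$. By (1), $C_i\le1$ where $y_{(i,j-1)}=1$, and $C_i\ge1$ where $y_{(i,j-1)}=0$. So on each residue class modulo 3 the numbers $C_i-1$ are all nonpositive or all nonnegative, and there is a class of each kind. But their sum over any one class is the same finite sum $\sum_i(c_i-\kappa_{(i,j)})$. Therefore $C_i=1$ for all $i$. Thus $c$ is 3-periodic, and so agrees with $\kappa$.

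Suppose next that $j\equiv1\pmod3$. Then $S_x(i,j-1)=2+C_i$. After a shift by one column if necessary, rows $j-1$ and $j$ of $\kappa$ repeat $100$ and $110$. We have the implication

$$c_ic_{i+1}=11\ \text{ and }\ y_{(i-2,j-1)}\,y_{(i-1,j-1)}\,y_{(i,j-1)}=001\quad\Longrightarrow\quad c_{i-3}c_{i-2}c_{i-1}=110. \tag{3}$$

Indeed, $C_i\le2$ gives $c_{i-1}=0$, then $C_{i-1}\ne1$ gives $c_{i-2}=1$, and then $C_{i-2}\ne1$ gives $c_{i-3}=1$. Applying (3) repeatedly, from the far right, shows that $c$ agrees with $\kappa$.

*Row 1.* Keep the same notation with $j=1$, so that $S_x(i,0)=2+C_i$. Row 1 of $x^*$ is that of $\kappa$ with extra live cells in columns 2 and 5. So row 0 of $y$ is that of $\kappa$ with extra holes in columns 3 and 6. Applying (3) from the far right down to $i=9$ gives $c_6=c_7=1$.

The holes $(3,0)$ and $(6,0)$ are live in $x$, so $C_3,C_6\in\{0,3\}$ by (1). Thus $C_6=3$ and $c_5=1$. The hole $(4,0)$ gives $C_4\ne1$, so $c_3+c_4\ge1$ and hence $C_3=3$. Row 1 of $x$ is therefore all live on $I$.

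*Higher rows.* The configuration $y$ has no holes in $I^\circ\times[1,\infty)$. For $i\in I^\circ$, rows 0 and 1 already contribute 4 to $S_x(i,1)$, so row 2 vanishes on $I$. Then $S_x(i,2)=3$ shows that row 3 vanishes on $I$, and $S_x(i,3)=3$ shows that row 4 is all live on $I$. Lemma 1 now proves the claim.

By compactness, the claim holds whenever $g(x)$ agrees with $y$ on a certain finite set $F$. Let $s$ equal $x^*$ on $F+[-1,1]^2$ and be blank elsewhere. Then $g(s)$ agrees with $y$ on $F$. It has no holes in $I^\circ\times[2,\infty)$, because $s$ is blank on $U$. So Lemma 2 carries the zero word upward from level 1, and any large enough $B$ works. ∎

### 6.2. Charging a whole level

Let $L$ be a multiple of 3. From now on, *register $p$* is the site with columns $pL+1$ and $pL+2$. A *data word* is a memory state in which the registers hold bits and all other sites are vacant. We construct a horizontal strip that forces a data word at its top and lets any data word pass through it.

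**Lemma 6.** *For every large enough $L$, there are a number $M$ and a horizontally $L$-periodic pattern $Q$, occupying all columns of the levels $1,\dots,M$, with the following properties.*

1. *If $g(x)$ agrees with $Q$, then level $M$ of $x$ spells a data word.*
2. *If, in addition, level 0 of $x$ spells a data word $z$ and $g(x)$ has no holes in row 2, then level $M$ spells $z$.*
3. *For each data word $z$ there is a configuration whose levels $\le0$ and $\ge M$ spell $z$, and whose image agrees with $Q$ and has no other holes. It is obtained from $z$ by an $L$-periodic local rule.*

*Proof.* Translate the objects of Lemma 5 by a vector in $\mathbb Z\times3\mathbb Z$, so that $B$ starts at level 1 and lies within the columns $[8,L-5]$. Write $I=[a,b]$. On the levels of $B$, the pattern $Q$ consists of copies of $g(s)|_B$ with period $L$ on a live background. On the following levels its only holes are on control rows. They form the following program, repeated with period $L$:

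- (i) $\operatorname{flip}(b),\operatorname{swap}(b),\dots,\operatorname{swap}(L-5)$, and then $\operatorname{flip}(a),\operatorname{swap}(a-1),\dots,\operatorname{swap}(7)$;
- (ii) $\operatorname{swap}(L-4),\dots,\operatorname{swap}(L-1),\operatorname{flip}(L)$, and then $\operatorname{swap}(6),\dots,\operatorname{swap}(3),\operatorname{flip}(3)$;
- (iii) $\operatorname{swap}(1),\ \emptyset,\ \operatorname{swap}(1)$.

On a data word this program has exactly one run. In (i), two 1s are created at the ends of $I$ and walk outward to the columns $L-4$ and $7$. In (ii), they walk on to the columns $L$ and $3$, next to the registers, and are erased. In (iii), each register is negated twice. No word of the run contains $111$, and on $[3,L]$ the run does not depend on the data.

*Property 3.* Spell $z$ on all levels up to the top of $B$, continue with this run, and spell $z$ from then on. Then paste $s|_B$ into each copy of $B$. Both configurations are blank around the border of that copy, so the image is as required.

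*Property 1.* The idea is that a walking 1 forces stripes in each column that it enters. By Lemma 5, the top level of $B$ spells the zero word on $I$. We show by induction that throughout (i) and (ii), the current level of $x$ agrees with the run on the interval $J$ consisting of $I$ and the columns visited so far. This interval has at least six columns, and the word on it vanishes except possibly at its endpoints.

By symmetry, suppose that the next instruction, on row $3k$, is $\operatorname{flip}(e)$ or $\operatorname{swap}(e)$, where $e=\max J$. The only hole of this row in $J^\circ$ is at $e-1$, and $[e-4,e-1]$ is an anchor. By Lemma 2, level $k$ spells a word on $J$ that is unchanged except possibly at $e$. By (2) and the hole at $e-1$, it does change at $e$. This settles the case of a flip.

For a swap, the letter at $e$ has changed from 1 to 0. The cell $(e,3k)$ is dead in $x$, is not a hole, and has the three live neighbors
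$$(e,3k-1),\qquad(e-1,3k+1),\qquad(e,3k+1).$$
So its other neighbors are dead, including $(e+1,3k)$ and $(e+1,3k+1)$. By Lemma 1, level $k$ spells a word on $J\cup\{e+1\}$, and its new letter is 1. This completes the induction.

At the end of (ii), the zero word is thus spelled on $[3,L]$, and likewise on its translates by $L\mathbb Z$. Let (iii) occupy the levels $k,k+1,k+2$. Its holes lie only at the endpoints of these intervals, so by Lemma 2 the zero words persist.

It remains to treat the register columns. Put $c_j=x_{(1,3k+j)}$. Since columns $-1$ and $0$ are blank on the levels $k-1,k,k+1$, rule (1) at the cells $(0,3k+j)$ for $j=-1,0,1,2$ gives

$$c_{-2}+c_{-1}+c_0=1,\qquad c_{-1}+c_0+c_1\ne1,\qquad c_0+c_1+c_2\ge1,\qquad c_1+c_2+c_3=1.$$

If $c_3=1$, then the fourth condition gives $c_1=c_2=0$, the third gives $c_0=1$, and the first gives $c_{-1}=0$. This contradicts the second. So $x_{(1,3k+3)}=0$, and symmetrically $x_{(2,3k+3)}=0$.

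The whole control row of level $k+1$ therefore vanishes. By Lemma 1, this level spells a word on $\mathbb Z$, which is zero outside the registers. By Lemma 3, the last instruction $\operatorname{swap}(1)$ is executed at each register. So each register reads $01$ or $10$, and level $M=k+2$ spells a data word.

*Property 2.* Until the end of (i), the interior of $[-3,6]$ contains no holes, so Lemma 2 carries $z$ upward unchanged on this interval. At the end of (i), $x$ also agrees with the run on $[7,L-4]$, as shown above. The translates of these two intervals by $L\mathbb Z$ cover $\mathbb Z$. From that level on, Lemma 3 applies on $\mathbb Z$, with the translates of $I^\circ$ as anchors. So $x$ follows the unique run, which ends in $z$. ∎

## 7. Universality

The following statement is semiweak universality in the sense of [8, Section 7], with the definition written out.

**Theorem 1.** *Let $Y$ be a two-dimensional SFT and $\phi:Y\to D^{\mathbb Z^2}$ a block map. There are $m,n\ge1$ and an injective substitution $\tau:D\to\{0,1\}^{m\times n}$ such that, for $X=g^{-1}(\tau(D^{\mathbb Z^2}))$, there are block maps*
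$$h:(X,m\mathbb Z\times n\mathbb Z)\to Y,\qquad\chi:Y\to(X,m\mathbb Z\times n\mathbb Z)$$
*with $g|_X=\tau\circ\phi\circ h$ and $h\circ\chi=\mathrm{id}_Y$.*

*Proof.* Take as new symbols the square patterns of a large fixed size that contain no forbidden pattern of $Y$, with their overlaps as edge colors. After this invertible recoding, $Y$ is the set of tilings by a set $T$ of Wang tiles, and $\phi$ is given by a map $T\to D$. Identify $T$ with a subset of $\{0,1\}^q$, where $q\ge1$.

*The macrotiles.* Divide the registers into groups $G_i=\{iq,\dots,iq+q-1\}$. Let $W_i$ be the window from the site just before $G_i$ to the site just after $G_{i+1}$. For large $L$, Lemma 4 provides the following programs.

- For each $\alpha\in D$, a program $P_\alpha$ on $W_0$. It requires its two groups to hold the same tile $t$. It replaces both copies by any one tile $t'$ that fits on top of $t$ and satisfies $\phi(t')=\alpha$.
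- A program $P'$ on $W_1$. It requires its two groups to hold tiles that match horizontally, and leaves them unchanged.

By appending double negations, we arrange that the $P_\alpha$ have pairwise different numbers of nonempty instructions. We then pad them to a common length with empty instructions.

Put $m=2qL$. The macrotile $\tau(\alpha)$ occupies the columns $[-4,m-5]$; the offset of the grid is immaterial. From bottom to top it consists of $Q$, then $P_\alpha$, and then $P'$ repeated with horizontal period $m$. The programs are written as holes on successive control rows of a live background. Let $n$ be the total height. All holes of $P_\alpha$ lie inside the macrotile, so $\tau$ is injective.

*The map $h$.* Let $g(x)=\tau(w)$, and consider the $j$th row of macrotiles. By Lemma 6(1), $x$ spells a data word at the top of its copy of $Q$. Consecutive windows $W_{2i}$ are separated by long vacant stretches, which provide anchors, and the same is true of the windows $W_{2i+1}$. No partial run produces $111$. So Lemma 3 applies level after level: $x$ follows a run of $P_{w_{(i,j)}}$ in each $W_{2i}$, and then a run of $P'$ in each $W_{2i+1}$.

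After the first of these runs, $G_{2i}$ and $G_{2i+1}$ hold the same tile $t_{(i,j)}$, and $\phi(t_{(i,j)})=w_{(i,j)}$. The run of $P'$ shows that $t_{(i,j)}$ and $t_{(i+1,j)}$ match. By Lemma 6(2), the tiles pass unchanged through the next copy of $Q$, so $t_{(i,j+1)}$ fits on top of $t_{(i,j)}$. Thus $h(x)=t$ is a tiling with $\phi(t)=w$. Each tile is read from fixed cells of its $m\times n$ block, so $h$ is a block map.

*The section $\chi$.* For each of the finitely many programs, fix one run for each allowed pair of input and output. Let $t\in Y$. In the $j$th row of macrotiles, fill the levels of $Q$ by Lemma 6(3), using the data word in which $G_{2i}$ and $G_{2i+1}$ hold $t_{(i,j-1)}$. Above this, spell the fixed runs of $P_{\phi(t_{(i,j)})}$ that replace $t_{(i,j-1)}$ by $t_{(i,j)}$, and then the fixed runs of $P'$.

Each piece begins with the word on which the previous one ends. By (2) and Lemma 6(3), the resulting configuration $\chi(t)$ has image $\tau(\phi(t))$, and by construction $h(\chi(t))=t$. Each block of $\chi(t)$ is determined by the nearby tiles through a fixed rule, so $\chi$ is a block map. ∎

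## 8. Corollaries

The pattern $s|_B$ is a fixed finite object, and the rest of the construction is algorithmic. Taking $D$ to be a singleton in Theorem 1 therefore gives the following result of [8].

**Theorem 2.** *From an SFT $Y$ one can compute $m$, $n$ and an $m\times n$-periodic configuration $y$ such that some block map from $(g^{-1}(y),m\mathbb Z\times n\mathbb Z)$ onto $Y$ has a block map section.*

For example, Berger's theorem [1] now shows that it is undecidable whether a periodic configuration has a preimage. An aperiodic $Y$ gives a periodic configuration that has preimages but no periodic ones. The other results on periodic configurations in [8, Section 8] are likewise deduced there from this statement.

Our macrotiles are mostly live, so the hardness results for finite patterns need a short additional argument. The matching upper bound for finite-support configurations is [6, Theorem 1].

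**Theorem 3.** *It is NP-hard to decide whether a finite pattern has a $g$-preimage. The same holds for finite-support configurations.*

*Proof.* Given a Boolean circuit, the proof of Lemma 4 yields a program of polynomial size that starts and ends with a vacant window, and has a run if and only if the circuit is satisfiable. Choose $L$ of polynomial size so that the window fits in $[3,L]$ with ten columns to spare on each side. Let $y$ consist of $Q$ followed by one copy of this program, with no other holes. Let $E$ be the rectangle with columns $[3,L]$ that reaches from level 0 to the level above the program.

The proof of Lemma 6(1) forces the zero word on $[3,L]$ using only the image in these columns. So, by Lemma 3, every preimage of $y|_E$ contains a run of the program. Conversely, a run together with Lemma 6(3), applied to a fixed data word, gives a preimage $x$ of $y$. This proves the first claim.

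For the second, set this $x$ to zero outside $E+[-1,1]^2$. Its image is still $y$ on $E$. Outside $E$, the image has finite support and depends only on cells of $x$ near the border of $E$, which can be written down without knowing the run. Extending $y|_E$ by these values gives, in polynomial time, a finite-support configuration that has a preimage if and only if the circuit is satisfiable. ∎

## 9. Conclusion

Once a preimage is striped, formula (2) accounts for all the computation in it. The imported Fact is used only in Lemma 5, to start the stripes. We obtained the rectangle $B$ by compactness, so we give no numerical sizes comparable to the explicit patterns of [8].

Any other proof of Lemma 5 could be substituted without changing the rest of the argument.

**Question 1.** Does Lemma 5 have a proof that uses no computer-verified fact?

We have not controlled the preimages everywhere inside and around $B$, and our programs may have several runs with the same input and output. The following question of [8] is therefore not settled here.

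**Question 2.** Can the map $h$ in Theorem 1 always be chosen bijective?
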